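\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tikz-cd}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\id}{id}

\title[Polar decomposition and tropicalization]{A polar decomposition proof that tropicalization is a stack quotient}
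\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ulirsch, the tropicalization of a toric variety $X$ is the topological space underlying the stack quotient of $X^{an}$ by the affinoid torus. We give a short proof that does not pass through the non-Archimedean skeleton. The points of the stack can be computed over algebraically closed fields with value group $\R$. The unit circle of such a field is a divisible group, so one can argue by polar decomposition, just as over the complex numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Fix dual lattices $M$ and $N$ and a rational polyhedral fan $\Delta$ in $N_\R$. Let $X$ be the associated toric variety over a field $k$, with torus $T=\Spec k[M]$ and invariant affine charts $U_\sigma=\Spec k[S_\sigma]$, as in \cite{Fulton}. Its tropical counterpart $N_\R(\Delta)$ is glued from the spaces
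\begin{equation*}
N_\R(\sigma)=\Hom(S_\sigma,\Rbar)
\end{equation*}
of monoid homomorphisms to $\Rbar=(\R\cup\{\infty\},+)$, topologized by pointwise convergence. For a field $K$ with an absolute value, put $v=-\log\vert\cdot\vert\colon K\rightarrow\Rbar$ and $S^1_K=\{a\in K : \vert a\vert=1\}$.

\subsection{The Archimedean case}
For $k=\CC$, a point of $U_\sigma(\CC)$ is a monoid homomorphism $x\colon S_\sigma\rightarrow(\CC,\cdot)$. Separating $x$ into modulus and phase shows that $x\mapsto v\circ x$ identifies $X(\CC)/\Hom(M,S^1_\CC)$ with $N_\R(\Delta)$ (see \cite[Section 4.1]{Fulton} and \cite[Proposition 12.2.3]{CLS}). As a statement about sets, this rests on two properties of $\CC$: the group $S^1_\CC$ is divisible, and $v$ is surjective. Neither property is Archimedean in nature.

\subsection{The non-Archimedean case}
From now on $k$ is complete with respect to a non-Archimedean absolute value, which may be trivial. The tropicalization map of Kajiwara \cite{Kajiwara} and Payne \cite{Payne_limit} is the continuous map $\trop_\Delta\colon X^{an}\rightarrow N_\R(\Delta)$ that sends a seminorm $x\in U_\sigma^{an}$ to the homomorphism $s\mapsto-\log\vert\chi^s\vert_x$. The equations $\vert\chi^m\vert=1$ for $m\in M$ cut out the \emph{affinoid torus} $T^\circ\subseteq T^{an}$, an analytic group acting on $X^{an}$. Let
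\begin{equation*}
q\colon X^{an}\longrightarrow\calX=[X^{an}/T^\circ]
\end{equation*}
be the morphism to the quotient stack. This note gives a new proof of the following result.

\begin{theorem}[Ulirsch {\cite[Theorem 1.1]{Ulirsch_quotient}}]\label{thm_main}
There is a unique homeomorphism $\mu_\Delta$ that fits into a commutative triangle
\begin{equation*}
\begin{tikzcd}
& X^{an}\arrow[dl,"\vert q\vert"']\arrow[dr,"\trop_\Delta"] & \\
{\big\vert[X^{an}/T^\circ]\big\vert}\arrow[rr,"\sim","\mu_\Delta"'] & & N_\R(\Delta)\ .
\end{tikzcd}
\end{equation*}
It is natural with respect to toric morphisms.
\end{theorem}

A point of $\vert\calX\vert$ is a field-valued point of $\calX$, up to enlarging the field. We are therefore free to work over a field $K$ that shares the two properties of $\CC$ above. Over $K$ we have an ordinary group $T^\circ(K)$ acting on an ordinary set $X(K)$, and two points $x$ and $y$ with the same tropicalization differ by any extension of their ratio $y/x$ to $M$. This yields the bijection. The compactness of closed polydiscs makes it a homeomorphism.

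\begin{example}
Let $X=\A^1$. Two elements of $K$ have the same absolute value exactly when one is a multiple of the other by an element of $S^1_K$. So $X(K)/T^\circ(K)=v(K)$. If $k$ is trivially valued and $K=k$, this set is just $\{0,\infty\}$. For large $K$ it is the whole tropical line $\Rbar$.
\end{example}

\subsection{Alternative approaches}
The proof in \cite{Ulirsch_quotient} works with the points of Berkovich spaces, where $T^\circ$ is not a group. It has three steps. A general result on analytic groupoids presents $\vert\calX\vert$ as the coequalizer of $\vert T^\circ\times X^{an}\vert\rightrightarrows\vert X^{an}\vert$. Next, following Berkovich \cite{Berkovich_book} and Thuillier \cite{Thuillier}, one retracts $X^{an}$ onto a skeleton and identifies this skeleton with $N_\R(\Delta)$. Finally, a seminorm $\eta\hat{\otimes}x$ on $k[M]\otimes k[S_\sigma]$ links each point $x$ to its retraction. The variant in \cite[Proposition 7.1]{Ulirsch_Artin} follows the same plan. Our argument needs none of these three steps. Their place is taken by Lemmas \ref{lemma_full} and \ref{lemma_polar}. Both proofs end with a compactness argument, which we include.

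Without using stacks, Burgos Gil, Philippon, and Sombra \cite[Section 4.2]{BPS} describe the fibers of tropicalization as orbits, within Berkovich's theory of analytic group actions \cite[Chapter 5]{Berkovich_book}. We do not need that theory either.

The ingredients of our proof are classical. For the dense torus, the description of the fibers on $K$-points as cosets is in \cite[Section 2.4]{Payne_fibers}, together with a splitting over fields of generalized power series. Ishii \cite[Theorem 4.1]{Ishii} has an analogous description of the orbits of arcs on a toric variety, and enlarging the value group is a common device in tropical geometry. Our contribution is the observation that arguments of this elementary kind suffice for all of Theorem \ref{thm_main}.

\subsection{Conventions and prerequisites}
An \emph{extension} of a non-Archimedean field is a complete valued field containing it isometrically. Analytic spaces are those of \cite{Berkovich_etale} and may be defined over an extension of $k$. For an extension $K$ of $k$ we write $Y(K)$ for the set of morphisms $\calM(K)\rightarrow Y$. Such a morphism amounts to a point $y\in Y$ and an embedding of its completed residue field $\calH(y)$ into $K$. In particular
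\begin{equation*}
U_\sigma^{an}(K)=\Hom\big(S_\sigma,(K,\cdot)\big)\qquad\textrm{and}\qquad T^\circ(K)=\Hom(M,S^1_K)\ .
\end{equation*}
The action is by pointwise multiplication, and the point of $U_\sigma^{an}$ underlying $x\in U_\sigma^{an}(K)$ has tropicalization $v\circ x$. We abbreviate $X^{an}(K)$ to $X(K)$.

For a face $\tau=\sigma\cap s^\perp$ of $\sigma$, with $s\in S_\sigma$, the open subsets $U_\tau\subseteq U_\sigma$ and $N_\R(\tau)\subseteq N_\R(\sigma)$ are defined by the matching conditions $\chi^s\neq0$ and $u(s)\neq\infty$. Since the two spaces are glued along these subsets, we have
\begin{equation}\label{eq_charts}
\trop_\Delta^{-1}\big(N_\R(\sigma)\big)=U_\sigma^{an}\ .
\end{equation}

We use the following general facts, none of which concerns toric varieties or group actions.
\begin{itemize}
\item[(A)] The spectrum of a non-zero commutative Banach ring is non-empty and compact \cite[Theorem 1.2.1]{Berkovich_book}. In particular, closed polydiscs are compact.
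\item[(B)] Any two extensions of a non-Archimedean field embed, over that field, into a third \cite[Section 0.3.2]{Ducros_excellent}.
\item[(C)] \'Etale morphisms are open \cite[Proposition 3.2.7]{Berkovich_etale}, and analytic spaces are sheaves for the \'etale topology (\cite[Proposition 4.1.3]{Berkovich_etale} and \cite[Theorem 4.1.2]{ConradTemkin}). The class of $G$-smooth morphisms, called quasi-smooth in \cite[Chapter 5]{Ducros_families}, contains smooth morphisms and inclusions of analytic domains. It is stable under composition and base change.
\end{itemize}

Sections \ref{section_stack} and \ref{section_topology} recall the definitions of \cite{Ulirsch_quotient} and check that they apply to $\calX$, so that no result of that paper is assumed. The proof of Theorem \ref{thm_main} itself is in Section \ref{section_polar}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The quotient as an analytic stack}\label{section_stack}

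The stack $\calX$ is the \'etale stackification of the action groupoids of $T^\circ(S)$ on $X^{an}(S)$, where $S$ runs through analytic spaces. This means the following.
\begin{itemize}
\item[(Q1)] Every morphism $S\rightarrow\calX$ lifts to $X^{an}$, up to isomorphism, after pullback along some surjective \'etale morphism $S'\rightarrow S$.
\item[(Q2)] For $x,y\in X^{an}(S)$, the isomorphisms $q(x)\simeq q(y)$ are the elements $g\in T^\circ(S)$ with $gx=y$.
\end{itemize}

A sheaf is an \emph{\'etale analytic space} if it has a \emph{chart}, that is, a representable surjective \'etale morphism from an analytic space. Properties of morphisms that are \'etale local on the source are tested on charts. A stack is \emph{analytic} if its diagonal is representable by \'etale analytic spaces and it has an \emph{atlas}. An atlas is a morphism from an analytic space that is $G$-smooth, surjective, and universally submersive; the last condition says that every base change is a topological quotient map (see \cite[Section 2.1]{Ulirsch_quotient}).

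\begin{proposition}\label{prop_atlas}
The stack $\calX$ is analytic, and $q$ is an atlas.
\end{proposition}

This is the usual formal verification for quotient stacks (compare \cite[Tag 04TK]{stacks} and \cite[Section 2.2]{Ulirsch_quotient}).

\begin{proof}
Given $f,f'\colon S\rightarrow\calX$, choose a surjective \'etale $S'\rightarrow S$ over which both lift to $X^{an}$. By (Q2),
\begin{equation*}
\Isom(f,f')\times_SS'\simeq(T^\circ\times X^{an})\times_{X^{an}\times X^{an}}S'
\qquad\textrm{and}\qquad
(X^{an}\times_{\calX,f}S)\times_SS'\simeq T^\circ\times S'\ .
\end{equation*}
The right-hand sides are analytic spaces, so they are charts of $\Isom(f,f')$ and of $X^{an}\times_\calX S$. The first chart gives the condition on the diagonal. In the composition $T^\circ\times S'\rightarrow S'\rightarrow S$ both arrows are $G$-smooth by (C). Both are also surjective and universally submersive, because the first has a section and the second is an \'etale surjection. Hence $q$ is an atlas.
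\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Topology of the quotient stack}\label{section_topology}

As in \cite[Section 3.1]{Ulirsch_quotient}, the set $\vert\calX\vert$ consists of the morphisms $\calM(K)\rightarrow\calX$, for extensions $K$ of $k$, where two morphisms are identified if they become isomorphic over a common extension. Fact (B) is already needed here, to make this relation transitive. A morphism $f\colon S\rightarrow\calX$ induces a map $\vert f\vert$, which sends $s\in S$ to the class of $\calM(\calH(s))\rightarrow S\rightarrow\calX$. The topology of $\vert\calX\vert$ is defined as the finest one for which $\vert f\vert$ is continuous, where $f$ is a chosen atlas.

\begin{proposition}\label{prop_quotient}
For every choice of atlas, $\vert q\vert\colon X^{an}\rightarrow\vert\calX\vert$ is a surjective quotient map.
\end{proposition}

The argument is again the standard one (compare \cite[Tag 04XL]{stacks}).

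\begin{proof}
By (Q1), a morphism $\calM(K)\rightarrow\calX$ lifts to $X^{an}$ over some extension of $K$, so $\vert q\vert$ is surjective. Let $f\colon S\rightarrow\calX$ be surjective and universally submersive, and consider the chart $T^\circ\times S'$ of $X^{an}\times_\calX S$ found above. Its projections to $S$ and to $X^{an}$ are quotient maps, and they induce the same map to $\vert\calX\vert$. So $f$ and $q$ define the same topology.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Polar decomposition and stack quotients}\label{section_polar}

We now turn to Theorem \ref{thm_main}. Call an extension $K$ of $k$ \emph{full} if it is algebraically closed and $v(K)=\Rbar$. It is well known that there are enough full extensions.

\begin{lemma}\label{lemma_full}
Every extension $K$ of $k$ is contained in a full one.
\end{lemma}

\begin{proof}
Complete the group ring $\bigoplus_{r\in\R}Kt^r$ for the submultiplicative norm $\Vert\sum a_rt^r\Vert=\max\vert a_r\vert e^{-r}$. By (A) the completion has a homomorphism to a complete valued field $L$ that does not increase norms. Applying this bound to $at^r$ and to its inverse gives $\vert at^r\vert_L=\vert a\vert e^{-r}$ for all $a\in K^\ast$ and $r\in\R$. So $L$ extends $K$, and its completed algebraic closure is full.
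\end{proof}

The next lemma is the main step. Its proof applies word for word to $K=\CC$.

\begin{lemma}[Polar decomposition]\label{lemma_polar}
If $K$ is full, then tropicalization $X(K)\rightarrow N_\R(\Delta)$ is surjective and its fibers are the orbits of $T^\circ(K)$.
\end{lemma}

\begin{proof}
By \eqref{eq_charts} we may assume $X=U_\sigma$. Since $K$ is algebraically closed, $S^1_K$ is divisible. Hence a homomorphism to $S^1_K$ extends from any subgroup of an abelian group to the whole group.

In particular the identity of $S^1_K$ extends to $K^\ast$, so the exact sequence $1\rightarrow S^1_K\rightarrow K^\ast\xrightarrow{v}\R\rightarrow0$ splits. Choose a splitting $\rho\colon\R\rightarrow K^\ast$ and put $\rho(\infty)=0$. Then $\rho\colon\Rbar\rightarrow(K,\cdot)$ is a monoid homomorphism with $v\circ\rho=\id$. Every $u\in N_\R(\sigma)$ is therefore the tropicalization of $\rho\circ u\in X(K)$.

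Multiplying $x\in X(K)$ by an element of $\Hom(M,S^1_K)$ does not change $v\circ x$. Conversely, suppose that $v\circ x=v\circ y$. Then $x$ and $y$ are non-zero on the same submonoid $F\subseteq S_\sigma$, and $h=y/x$ is a homomorphism $F\rightarrow S^1_K$. Extend it to the subgroup $F-F\subseteq M$ by $s-s'\mapsto h(s)/h(s')$, and from there to a homomorphism $g\colon M\rightarrow S^1_K$. The equality $gx=y$ holds on $F$ by construction, and outside $F$ because both sides vanish.
\end{proof}

The topological input is a form of the properness of tropicalization (see \cite[Sections 2 and 3]{Payne_limit}).

\begin{lemma}\label{lemma_closed}
The map $\trop_\Delta$ is closed.
\end{lemma}

\begin{proof}
The claim is local on the target, so by \eqref{eq_charts} we may assume $X=U_\sigma$. Generators $s_1,\ldots,s_n$ of $S_\sigma$ embed $X^{an}$ as a closed subset of $(\A^n)^{an}$. The open sets $V_c=\{u : u(s_i)>c\textrm{ for all }i\}$, for $c\in\R$, cover the Hausdorff space $N_\R(\sigma)$. The preimage of $V_c$ lies in the closed polydisc $D_c$ of radius $e^{-c}$. If $Z\subseteq X^{an}$ is closed, then $Z\cap D_c$ is compact, and so $\trop_\Delta(Z)\cap V_c=\trop_\Delta(Z\cap D_c)\cap V_c$ is closed in $V_c$.
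\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $a,b\in X^{an}$. By (B) and Lemma \ref{lemma_full}, the fields $\calH(a)$ and $\calH(b)$ embed over $k$ into a full extension $K$. For any such $K$ and any such embeddings, the resulting points $x,y\in X(K)$ satisfy
\begin{equation*}
q(x)\simeq q(y)\quad\Longleftrightarrow\quad y\in T^\circ(K)\cdot x\quad\Longleftrightarrow\quad\trop_\Delta(a)=\trop_\Delta(b)\ ,
\end{equation*}
by (Q2) and Lemma \ref{lemma_polar}. By definition, $\vert q\vert(a)=\vert q\vert(b)$ means that the left-hand condition holds over some common extension, which we may enlarge to a full one. Thus $\vert q\vert$ and $\trop_\Delta$ have the same fibers.

Both are surjective quotient maps. For $\vert q\vert$ this is Proposition \ref{prop_quotient}. The continuous map $\trop_\Delta$ is surjective by Lemmas \ref{lemma_full} and \ref{lemma_polar}, and closed by Lemma \ref{lemma_closed}. Hence there is a unique homeomorphism $\mu_\Delta$ with $\mu_\Delta\circ\vert q\vert=\trop_\Delta$.

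Finally, the maps induced by a toric morphism commute with $\vert q\vert$ and with tropicalization. Since $\vert q\vert$ is surjective, they also commute with the homeomorphisms $\mu_\Delta$.
\end{proof}

\begin{remark}
The proof shows that a single full extension $K$ already sees the whole space, in the sense that $X(K)/T^\circ(K)\rightarrow\vert\calX\vert$ is a bijection. It also never uses normality or the orbit--cone correspondence. For every finitely generated submonoid $P\subseteq M$ it gives a homeomorphism $\big\vert[(\Spec k[P])^{an}/T^\circ]\big\vert\simeq\Hom(P,\Rbar)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
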